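\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{algorithm}{Algorithm}

\newcommand{\PoS}{\mathit{PoS}}

\begin{document}

\title{Group Formation Games without good stable solutions:\\ the Price of Stability of Fractional Hedonic Games is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fractional hedonic games on unweighted undirected graphs. Here $n$ agents split into groups, and the utility of an agent is the fraction of its group that consists of its friends. A Nash stable solution always exists. Whether there is always one whose welfare is within a constant factor of the optimum has been open since 2014: the Price of Stability ($\PoS$) was only known to lie between $1+\sqrt6/2\approx 2.22$ and $O(n)$. We prove that it is $\Theta(n)$. The lower bound holds for planar graphs and for $3$-colorable graphs, whereas on triangle-free graphs $\PoS$ is at most $2$. We then ask how good solutions can be formed anyway. For every graph we compute, in polynomial time, a solution with at least half of the optimum welfare in which no agent can improve by a factor larger than $\frac32$. A coordinator can stabilize this solution by paying at most half of its welfare. Finally, we show that for every $\epsilon>0$ it is NP-hard to distinguish games with $\PoS\le 1+\epsilon$ from games with $\PoS\ge n^{1-\epsilon}$, and to approximate the welfare of the best stable solution within a factor $n^{1-\epsilon}$.
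\end{abstract}

\section{Introduction}

We study a group formation game in which the benefit of a group is diluted by its size. There are $n$ agents, and an undirected graph records which pairs of them are friends. Each agent joins one group. An agent with $d$ friends in a group of $k$ members has utility $d/k$, so it is drawn toward its friends and away from crowds of strangers. A solution is \emph{stable} if no agent gains by moving to another group. These are the simple symmetric \emph{fractional hedonic games} of Aziz et al.~\cite{aziz2019}, one of the standard models of group formation.

Our starting point is the work of Anshelevich and Zhu~\cite{az} on Internet Exchange Points (IXPs). In their game, providers choose facilities in order to meet the providers with whom they exchange traffic. They prove that some stable solution costs at most twice the optimum, and they show how approximate stability and payments lead to better solutions. Their analysis relies on the fact that the value of meeting a friend does not depend on how many other agents use the same facility. Suppose instead that the capacity of a facility is divided evenly among its members. With identical free facilities and equal traffic between friends, the resulting game is exactly the one above. Without dilution this special case would be trivial, since putting everyone in one group would be both optimal and stable.

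With dilution, putting everyone in one group is still stable, but it can be very wasteful. The basic question is whether a good stable solution also exists. Bil\`o, Fanelli, Flammini, Monaco and Moscardelli~\cite{bilo2014,bilo2015,bilo2018} began the study of this question. They proved that the Price of Stability is bounded by a constant on triangle-free graphs, and gave a lower bound approaching $2$ for general graphs. Kaklamanis, Kanellopoulos, Papaioannou and Patouchas~\cite{kaklamanis} raised the lower bound to $1+\sqrt6/2$. To our knowledge, no larger lower bound and no upper bound below $O(n)$ has been shown since. In particular, it was not known whether the Price of Stability is a constant.

\subsection*{Our Contributions}

Our main result settles this question: \textbf{the Price of Stability is $\Theta(n)$} (Theorems~\ref{thm-upper} and~\ref{thm-main}). We construct graphs with fewer than $1.7n$ edges whose optimum welfare is $\Omega(n)$, and whose only stable solution, the single group of all agents, has welfare below $3.4$. Thus the best stable solution can be as bad, up to a constant factor, as the worst stable solution of any game of the same size. The graphs can be chosen planar, or $3$-colorable. The second case locates the boundary in terms of clique size: $\PoS$ is constant without triangles, and is already linear without cliques of size four.

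The construction is small enough to describe here. Most of the optimum welfare comes from many tiny groups, each of which is content on its own. We add two well-connected agents $x$ and $y$. Agent $x$ always moves to the largest group, and it brings along a crowd of agents who are strangers to $y$. Agent $y$ attracts so many followers that its group is at least as large as that of $x$, so $x$ chases it. Once they are together, the strangers dilute the utility of $y$, and $y$ escapes to one of the tiny groups. This chase has no resting point while even one tiny group remains. Two agents are therefore enough to destroy $\Omega(n)$ groups.

We next consider the remedies proposed in~\cite{az}, namely approximate stability and payments from a coordinator. In our lower bound graphs, a payment of $O(1/n^2)$ to one agent stabilizes a nearly optimal solution. For \emph{every} graph, we give a polynomial time algorithm that finds a $\frac32$-approximate stable solution with at least half of the optimum welfare (Theorem~\ref{thm-approx}). Payments of at most half of its welfare make this solution stable, and on triangle-free graphs no payment is needed.

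Finally, we show that games with good stable solutions cannot be recognized efficiently unless P${}={}$NP. For every $\epsilon>0$, it is NP-hard to tell whether $\PoS\le 1+\epsilon$ or $\PoS\ge n^{1-\epsilon}$, and to approximate the best stable solution within a factor $n^{1-\epsilon}$ (Theorem~\ref{thm-hard}). This is nearly tight, since the single group of all agents is an $n$-approximation.

\section{Related Work}

Hedonic games, in which an agent cares only about the members of its own group, go back to Dr\`eze and Greenberg~\cite{dreze} and Bogomolnaia and Jackson~\cite{bj}. When utilities are sums of symmetric pairwise values, social welfare is a potential function up to scaling, and so the optimum is stable~\cite{bj}. The Price of Stability and the potential method for bounding it are developed in~\cite{adktwr}. The bound of $2$ for the IXP game~\cite{az} extends that method to shared facility costs. Payments that stabilize good solutions are studied in~\cite{as,az,bachrach}, and we use the same notion of payment as~\cite{az}.

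Fractional hedonic games were introduced by Aziz et al., whose work~\cite{aziz2019} concentrates on the core. Aziz, Gaspers, Gudmundsson, Mestre and T\"aubig~\cite{aziz2015} showed that a maximum matching achieves half of the optimum welfare. We use this fact and include a proof (Lemma~\ref{lem-matching}). Olsen~\cite{olsen} considered a variant in which an agent does not count itself in the size of its group. For that variant, $\PoS$ equals $1$ on unweighted graphs~\cite{kaklamanis,monaco}. The contrast is explained by our agent $x$: in the variant, an agent who is friends with everybody has no reason to prefer a larger group.

The work closest to ours is that of Bil\`o et al.~\cite{bilo2014,bilo2015,bilo2018} and Kaklamanis et al.~\cite{kaklamanis}. Besides the bounds mentioned above, Bil\`o et al.\ show that $\PoS$ is $\Theta(n)$ when edges may carry arbitrary nonnegative weights, that it is close to $1$ on unweighted bipartite graphs, and that finding a best stable solution is NP-hard. Kaklamanis et al.\ show that $\PoS=1$ on graphs of girth at least five. Our lower bound follows the general plan of these papers, which is to build a graph whose only stable solution is a single group. The new ingredient is the chase between $x$ and $y$, which forces a linear number of groups to merge while adding only a linear number of edges. Partitions into balanced stars, which underlie our algorithm, were used for triangle-free graphs in~\cite{bilo2018} and for the core in~\cite{aziz2019}. We adapt them to arbitrary graphs.

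\section{Model and Preliminaries}
\label{sec-model}

The agents are the $n$ vertices of a simple undirected graph $G=(V,E)$ with at least one edge. Adjacent agents are \emph{friends}. For a set $C\subseteq V$, let $d_i(C)$ be the number of friends of $i$ in $C$, and let $e(C)$ be the number of edges inside $C$.

A \emph{solution} $s$ is a partition of $V$ into groups, and $s_i$ denotes the group containing $i$. The utility of $i$ and the social welfare are
\[
u_i(s)=\frac{d_i(s_i)}{|s_i|},\qquad\qquad u(s)=\sum_{i\in V}u_i(s)=\sum_{C\in s}\frac{2e(C)}{|C|}.
\]
We write $s^*$ for a solution of maximum welfare.

If $i$ moves to another group $C$, its utility becomes $d_i(C)/(|C|+1)$. We say that $C$ \emph{offers} this utility to $i$. Starting a new group gives utility $0$ and never helps. Let $Q_i(s)$ be the largest offer to $i$, with $Q_i(s)=0$ if there is no other group.

\begin{definition}
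A solution $s$ is \textbf{stable} if $u_i(s)\ge Q_i(s)$ for every agent $i$. For $\alpha\ge1$, it is \textbf{$\alpha$-approximate stable} if $\alpha\, u_i(s)\ge Q_i(s)$ for every agent $i$.
\end{definition}

The \emph{grand coalition}, in which all agents form one group, is always stable. Its welfare is $2|E|/n$.

\begin{definition}
The \textbf{Price of Stability} of $G$ is $\PoS(G)=u(s^*)/\max\{u(s): s\text{ is stable}\}$.
\end{definition}

A coordinator may promise agents payments that they forfeit by moving. The least total payment that stabilizes $s$ in this way is
\[
\Delta(s)=\sum_{i\in V}\max\{0,\;Q_i(s)-u_i(s)\}.
\]

\subsection{Basic Properties of Stable and Optimum Solutions}

Two agents are \emph{twins} if they are friends and have the same friends apart from each other.

\begin{lemma}
\label{lem-basic}
Every stable solution $s$ has the following properties.
\begin{enumerate}
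\item[(a)] An agent who has a friend has one in its own group.
\item[(b)] If $x$ is friends with all other agents, then $s_x$ is strictly larger than every other group.
\item[(c)] Twins are in the same group.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the agent has utility $0$, while the group of its friend makes a positive offer.

(b) Agent $x$ has utility $1-1/|s_x|$, and any other group $C$ offers it $1-1/(|C|+1)$. Hence $|s_x|\ge|C|+1$.

(c) Suppose twins $i$ and $j$ are in different groups, and let $d=d_i(s_i)<|s_i|$. Then $j$ has $d+1$ friends in $s_i$, so stability gives
\[
u_j(s)\ge\frac{d+1}{|s_i|+1}>\frac{d}{|s_i|}=u_i(s).
\]
By symmetry $u_i(s)>u_j(s)$, a contradiction.
\end{proof}

Let $\nu$ be the number of edges in a maximum matching of $G$.

\begin{lemma}[\cite{aziz2015}]
\label{lem-matching}
$u(s^*)\le 2\nu$.
\end{lemma}

\begin{proof}
Number the members of a group $C$ by $1,\dots,|C|$, and color each edge $\{i,j\}$ inside $C$ by $i+j$ modulo $|C|$. Every color class is a matching, so $C$ contains a matching with at least $e(C)/|C|$ edges. The union of these matchings over the groups of $s^*$ has at least $u(s^*)/2$ edges.
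\end{proof}

\section{Price of Stability}
\label{sec-pos}

\subsection{The upper bound}

The linear upper bound is known~\cite{bilo2018}, and it applies to all stable solutions.

\begin{theorem}
\label{thm-upper}
Every stable solution $s$ satisfies $u(s^*)\le n\cdot u(s)$. In particular, $\PoS(G)\le n$.
\end{theorem}

\begin{proof}
An agent without friends has utility $0$ in every solution. Any other agent has utility below $1$ in $s^*$, and at least $1/n$ in $s$ by Lemma~\ref{lem-basic}(a).
\end{proof}

\subsection{A matching lower bound}

\begin{theorem}
\label{thm-main}
Let $h$ be a positive multiple of $4$, and let $n=10h+2$. There are a planar graph and a $3$-colorable graph, each with $n$ agents, in which the grand coalition is the only stable solution and $\PoS\ge n/100$. Hence the worst Price of Stability over games with at most $n$ agents is $\Theta(n)$.
\end{theorem}

We first define the two graphs $G_1$ and $G_3$. For $r\in\{1,3\}$, the agents of $G_r$ are two special agents $x$ and $y$, a set $A$ of $4h$ agents, a set $B$ of $5h$ agents, and a set $R$ of $h$ agents. The set $R$ is divided into $h/(r+1)$ \emph{cells}. Each cell has one \emph{center} and $r$ \emph{tips}. The edges are as follows.
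\begin{enumerate}
\item In each cell, the center is friends with the tips.
\item Agent $x$ is friends with all other agents.
\item Agent $y$ is friends with all agents of $B$ and with all tips. In $G_1$, it is also friends with all centers.
\end{enumerate}
Thus the only friend of an agent of $A$ is $x$, the friends of an agent of $B$ are $x$ and $y$, and the friends of a tip are $x$, $y$ and its center. Every cell has an even number of agents, and $n$ is even.

For the next three lemmas, fix a stable solution $s$ of $G_r$. Let $X=s_x$ and $Y=s_y$; these groups may coincide. Call every other group an \emph{outside group}. By Lemma~\ref{lem-basic}(a),
\begin{equation}
\label{eq-AB}
A\subseteq X\qquad\text{and}\qquad B\subseteq X\cup Y.
\end{equation}
So all outside groups are subsets of $R$.

\begin{lemma}
\label{lem-cells}
Every outside group is a union of whole cells.
\end{lemma}

\begin{proof}
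We first show that $X$ and $Y$ each have at least $4h$ members. By~\eqref{eq-AB}, $|X|\ge4h+1$. Suppose $Y\ne X$. If $B\subseteq Y$, then $|Y|>5h$. Otherwise some agent of $B$ lies in $X$. It has utility $1/|X|$ and is offered $1/(|Y|+1)$ by $Y$, so $|Y|\ge|X|-1\ge4h$.

Now let $Z$ be an outside group. If $Z$ contains a tip, then it contains the center of that tip, by Lemma~\ref{lem-basic}(a). Conversely, suppose $Z$ contains a center but misses one of its tips $i$. By the previous sentence, $i$ is not in another outside group, so it lies in $X$ or $Y$. It has at most two friends there, and therefore $u_i(s)\le 2/(4h)$. But $|Z|\le h-1$, so $Z$ offers $i$ at least $1/h$. This contradicts stability.
\end{proof}

The next lemma says that $x$ catches $y$.

\begin{lemma}
\label{lem-catch}
$X=Y$.
\end{lemma}

\begin{proof}
Suppose $X\ne Y$. By Lemma~\ref{lem-basic}(b), $|X|>|Y|$. All outside groups have even size by Lemma~\ref{lem-cells}, and $n$ is even, so $|X|+|Y|$ is even. Therefore
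\[
|X|\ge|Y|+2 .
\]
An agent of $B$ in $X$ would have utility $1/|X|$, which is less than the offer $1/(|Y|+1)$ of $Y$. So $B\subseteq Y$ by~\eqref{eq-AB}, and $X\subseteq\{x\}\cup A\cup R$. This gives $|Y|\ge5h+1\ge|X|$, a contradiction.
\end{proof}

Once caught, $y$ would escape to any outside group.

\begin{lemma}
\label{lem-escape}
There is no outside group.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-catch} and~\eqref{eq-AB}, the group of $y$ contains $A\cup\{y\}$. None of these $4h+1$ agents is a friend of $y$. Hence
\[
u_y(s)\le1-\frac{4h+1}{10h+2}<\frac35 .
\]
Suppose $Z$ is an outside group. By Lemma~\ref{lem-cells}, it is a union of $t\ge1$ cells. In $G_1$ it offers $y$ the utility $\frac{2t}{2t+1}\ge\frac23$, and in $G_3$ it offers $\frac{3t}{4t+1}\ge\frac35$. In both cases $y$ would move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemmas~\ref{lem-catch} and~\ref{lem-escape}, the grand coalition is the only stable solution of $G_r$. There are $10h+1$ edges at $x$, at most $6h$ further edges at $y$, and at most $h-1$ edges inside $R$. So the welfare of the grand coalition is at most
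\[
\frac{2\cdot17h}{10h+2}<3.4 .
\]
On the other hand, a cell that forms its own group has welfare $2r/(r+1)$. Making every cell a group therefore gives welfare at least $h/2$ in $G_1$, and at least $3h/8$ in $G_3$. Since $n\le10.5h$, in both graphs
\[
\PoS\ge\frac{3h/8}{3.4}>0.11h>\frac{n}{100}.
\]

To draw $G_1$ in the plane, place $A\cup B\cup R$ on a horizontal segment, with the two agents of each cell next to each other. Put $x$ above the segment and $y$ below it, and route the edge $\{x,y\}$ around one end. In $G_3$, three independent sets cover all agents: the set $\{x\}$, the set consisting of $y$, $A$ and the centers, and the set consisting of $B$ and the tips. So $G_3$ is $3$-colorable. The last claim of the theorem follows together with Theorem~\ref{thm-upper}.
\end{proof}

\section{Approximate Stability and Payments to Form Good Solutions}
\label{sec-payments}

\subsection{The lower bound graphs}

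Although $G_1$ and $G_3$ have no good stable solution, a coordinator can end the chase very cheaply by paying $x$ to stay where it is.

\begin{theorem}
\label{thm-cheap}
Each of $G_1$ and $G_3$ has a solution $s$ with $u(s)\ge u(s^*)-1$ and $\Delta(s)<5/n^2$.
\end{theorem}

\begin{proof}
Make every cell a group. Let $X$ consist of $x$, $A$ and $h/2$ agents of $B$, and let $Y$ consist of $y$ and the rest of $B$. Both groups have size $a=\frac92h+1\ge19$.

Agents of $A$ receive no positive offer. Agents of $B$ have utility $1/a$, and agents of $R$ have utility at least $1/4$. None of them is offered more than $1/(a+1)$. Agents $x$ and $y$ have utility $1-1/a\ge18/19$. A cell offers them at most $4/5$, and $X$ offers $y$ less than $1/2$. The only improving move is that of $x$ to $Y$, and so
\[
\Delta(s)=\frac{a}{a+1}-\frac{a-1}{a}=\frac1{a(a+1)}<\frac5{n^2},
\]
where we used $a\ge0.45n$.

In any solution, an edge inside a group $C$ contributes $2/|C|$ to the welfare. So the edges at $x$ or $y$ contribute less than $4$ in total, and the edges of a cell contribute at most $2r/(r+1)$. The solution $s$ attains the second bound for every cell and gains $4-4/a$ from $X$ and $Y$. Thus $u(s)\ge u(s^*)-4/a$.
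\end{proof}

Still, no fixed welfare guarantee is possible as the stability factor tends to $1$.

\begin{corollary}
\label{cor-eps}
For every sufficiently small $\epsilon>0$, there is a graph in which every $(1+\epsilon)$-approximate stable solution has welfare $O(\sqrt\epsilon)\cdot u(s^*)$.
\end{corollary}

\begin{proof}
Utilities and offers are fractions below $1$ with denominator at most $n$, so two distinct ones differ by at least $1/n^2$. When $\epsilon\le1/n^2$, a $(1+\epsilon)$-approximate stable solution is therefore stable. Apply Theorem~\ref{thm-main} with the largest admissible $n\le1/\sqrt\epsilon$.
\end{proof}

\subsection{Arbitrary graphs}

We now show that relaxing stability by a factor $\frac32$ lowers the welfare loss from $\Theta(n)$ to $2$ in every graph. Agents without friends are placed alone. They neither make nor receive positive offers, so we ignore them in this subsection.

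Call a solution \emph{tight} if it has exactly $\nu$ groups, each of which induces a connected graph on at least two agents. In a tight solution no group contains two disjoint edges, since together with one edge from each other group they would form a matching of size $\nu+1$. A connected graph without two disjoint edges is a star or a triangle. So every group of a tight solution induces a \emph{pair}, a triangle, or a star with at least three agents. By a \emph{leaf} we mean a non-central agent of a star with at least three agents.

\begin{algorithm}
\label{alg-stars}
Compute a maximum matching and make each of its edges a group. Add each unmatched agent to the group of one of its matched friends. Then, as long as some leaf is offered more than its current utility, move it to a group that makes such an offer.
\end{algorithm}

\begin{lemma}
\label{lem-terminate}
Algorithm~\ref{alg-stars} stops after $O(n^2)$ moves, at a tight solution in which no leaf wants to move.
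\end{lemma}

\begin{proof}
All friends of an unmatched agent are matched, so the initial solution is well defined and tight. Suppose a leaf moves from a group of size $a\ge3$ to a group of size $b\ge2$. The group it leaves remains connected and keeps at least two agents. The group it joins contains one of its friends. So the solution remains tight, and the enlarged group is a star or a triangle.

The move changes $\sum_{C\in s}|C|^2$ by $2(b+1-a)$. If the enlarged group is a star, then the mover is a leaf of it, because the other $b$ members contain an edge. The move is improving, so $1/(b+1)>1/a$, and the sum strictly decreases. If the enlarged group is a triangle, then $b=2$ and the sum does not increase.

A triangle never changes again: it has no leaves, and adding an agent to it would give a group that is neither a star nor a triangle. Hence there are at most $\nu$ moves of the second kind, and at most $n^2$ of the first.
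\end{proof}

\begin{theorem}
\label{thm-approx}
For every graph, Algorithm~\ref{alg-stars} computes in polynomial time a $\frac32$-approximate stable solution $s$ with
\[
u(s)\ge\tfrac12u(s^*)\qquad\text{and}\qquad\Delta(s)\le\tfrac12u(s).
\]
If the graph is triangle-free, then $s$ is stable, and so $\PoS\le2$.
\end{theorem}

\begin{proof}
The running time follows from Lemma~\ref{lem-terminate}. A star with $a\ge2$ agents has welfare $2(a-1)/a\ge1$, and a triangle has welfare $2$. So $u(s)\ge\nu\ge u(s^*)/2$ by Lemma~\ref{lem-matching}.

Leaves do not want to move. An agent of a triangle, or the center of a star with at least three agents, has utility at least $2/3$, while all offers are below $1$. It remains to consider an agent $i$ of a pair, whose utility is $1/2$. A group with at most three members offers it at most $3/4$. A larger group is a star whose leaves have utility at most $1/4$. None of these leaves is a friend of $i$, since the pair would offer it at least $1/3$. Such a star therefore offers $i$ at most $1/5$. In all cases $Q_i(s)\le\frac32u_i(s)$. Summing $\max\{0,Q_i(s)-u_i(s)\}\le\frac12u_i(s)$ over the agents bounds $\Delta(s)$.

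Now let the graph be triangle-free, and let $i$ be an agent who is not a leaf. If its group has size $a\ge2$, then $u_i(s)=(a-1)/a\ge1/2$. Consider another group $C$, of size $b\ge2$. If $i$ has at most one friend in $C$, the offer is at most $1/3$. Otherwise, since there are no triangles, $b\ge3$ and all friends of $i$ in $C$ are leaves. Such a leaf has utility $1/b$ and is offered at least $1/(a+1)$ by $s_i$. It does not want to move, so $b\le a+1$. The offer of $C$ to $i$ is then at most
\[
\frac{b-1}{b+1}\le\frac{a}{a+2}\le\frac{a-1}{a},
\]
where the last inequality holds because $a\ge2$. Hence $s$ is stable.
\end{proof}

We do not know whether a constant fraction of the optimum welfare can be guaranteed for every fixed stability factor strictly between $1$ and $\frac32$. By Corollary~\ref{cor-eps}, that fraction would have to depend on the factor.

\section{Computation of the Best Stable Solution}
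\label{sec-computation}

In this section we make the chase depend on a hard problem. There will be several pursuers, and they can all be kept away from their target only if a partition problem has a solution.

\begin{theorem}
\label{thm-hard}
For every fixed $\epsilon\in(0,1)$, it is NP-hard to distinguish graphs with $\PoS\le1+\epsilon$ from graphs with $\PoS\ge n^{1-\epsilon}$. It is also NP-hard to approximate the maximum welfare of a stable solution within a factor $n^{1-\epsilon}$.
\end{theorem}

We reduce from \textsc{3-Partition}. The input consists of positive integers $T$ and $a_1,\dots,a_{3t}$, with $T/4<a_i<T/2$ and $\sum_ia_i=tT$. The question is whether the $a_i$ can be split into $t$ sets, each of sum $T$. This problem is NP-complete even when the numbers are written in unary~\cite{gj}.

Set $m=2t+3$ and $q=tm$. Let $k\ge q$ be an integer to be fixed at the end, and let $N=50k$. The graph has the following agents.
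\begin{enumerate}
\item There are $t$ \emph{hubs}. Each hub has its own $TN$ \emph{pendants}, whose only friend is that hub.
\item There are \emph{blocks} $D_0,D_1,\dots,D_{3t}$, with $|D_0|=2TN$ and $|D_i|=a_iN$ for $i\ge1$. In each block, $q$ agents are \emph{heads}. A head is friends with all other agents of its block.
\item There are $k$ disjoint cliques of size $10$, whose members we call \emph{residents}.
\end{enumerate}
In addition, every hub is friends with all agents of all blocks and with all residents, and every head of $D_0$ is friends with all residents. There are no other edges.

Let $z=t+(3t+1)q$ be the number of hubs and heads. Every edge either touches one of these $z$ agents or is one of the $45k$ edges between residents. Since $t\le k$ and $45k\le n$, we have
\begin{equation}
\label{eq-size}
n=(2t+2)TN+t+10k\le mTN\qquad\text{and}\qquad|E|\le(z+1)n .
\end{equation}

\begin{lemma}
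\label{lem-opt}
$9k\le u(s^*)\le9k+2z$.
\end{lemma}

\begin{proof}
Making each of the $k$ cliques a group gives welfare at least $9k$. In any solution, the edges at one hub or head contribute less than $2$. A resident with $d\le9$ members of its clique among its friends in its group gains at most $d/(d+1)\le9/10$ from them. So the edges between residents contribute at most $9k$.
\end{proof}

\begin{lemma}
\label{lem-yes}
If the \textsc{3-Partition} instance has a solution, then there is a stable solution with welfare at least $9k$.
\end{lemma}

\begin{proof}
Assign the $t$ sets of the solution to the $t$ hubs. Form a group from each hub, its pendants, and the blocks of its set. Let $D_0$ be a group, and let each clique of residents be a group. The welfare is at least $9k$. Write $L=2TN$, so that $D_0$ has size $L$ and the group of each hub has size $L+1$.

A hub has utility $L/(L+1)$. It is offered exactly this much by $D_0$, $10/11$ by a clique, and less than $1/2$ by the group of another hub. A head of $D_0$ has utility $1-1/L$ and is offered at most $10/11$. A resident has utility $9/10$ and is offered at most $q/(L+1)<9/10$. A pendant has no friend outside its group.

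Every remaining agent belongs to a block and has utility at least $1/(L+1)$. Its only friends outside its group are hubs, and each group has at most one hub. So it is offered at most $1/(L+2)$. Hence the solution is stable.
\end{proof}

\begin{lemma}
\label{lem-no}
If the \textsc{3-Partition} instance has no solution, then every stable solution has welfare at most $W=2(z+1)mT$.
\end{lemma}

\begin{proof}
Fix a stable solution $s$. By Lemma~\ref{lem-basic}(a), each pendant is with its hub. So a group containing a hub has more than $TN$ members. By Lemma~\ref{lem-basic}(c), the heads of each block are together, and so are the members of each clique of residents.

Every block lies in a single group. Indeed, an agent of a block who is separated from the heads of that block has only hubs as friends in its own group, so its utility is below $t/(TN)$. By~\eqref{eq-size}, the group of those heads offers it at least $q/n\ge t/(TN)$.

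Let $Y$ be the group containing $D_0$. We consider two cases.

\medskip
\noindent\textbf{Case 1: $Y$ contains no hub and no other block.} Then $Y$ consists of $D_0$ and possibly some residents. Every hub is friends with all of $Y$. By stability, every hub has utility at least
\begin{equation}
\label{eq-hub}
\frac{|Y|}{|Y|+1}\ge1-\frac1{2TN+1}.
\end{equation}
A hub that shares its group with another hub also shares it with the $TN$ pendants of that hub. Its utility is then at most $1-TN/n\le1-1/m$, which violates~\eqref{eq-hub} because $m\le k<2TN+1$. So the hubs lie in $t$ different groups.

A hub in a group $C$ has utility at most $1-1/|C|$, so~\eqref{eq-hub} gives $|C|\ge2TN+1$. Remove from $C$ the hub, its $TN$ pendants, and the residents, of whom there are at most $10k<N$. More than $(T-1)N$ agents remain, and they form a union of blocks among $D_1,\dots,D_{3t}$. The corresponding numbers $a_i$ therefore sum to at least $T$. This holds for each of the $t$ hubs, and $\sum_ia_i=tT$. We have found a solution of the \textsc{3-Partition} instance, so this case cannot occur.

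\medskip
\noindent\textbf{Case 2: $Y$ contains a hub or another block.} Let $y$ be a head of $D_0$. The group $Y$ contains the pendants of a hub or a block of size $a_iN$. Either way, it contains more than $TN/4$ agents who are not friends of $y$. In the whole graph, $y$ has at most $2TN+10k+t\le\frac94TN$ friends. Hence
\[
u_y(s)\le\frac{9/4}{9/4+1/4}=\frac9{10}.
\]
A group consisting only of residents has at least $10$ members, and would offer $y$ at least $10/11$. So there is no such group. Every group therefore contains a hub or a block, and has at least $N$ members. By~\eqref{eq-size},
\[
u(s)=\sum_{C\in s}\frac{2e(C)}{|C|}\le\frac{2|E|}{N}\le2(z+1)mT=W. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
The numbers $q$, $z$ and $W$ do not depend on $k$, and they are polynomial in $t$ and $T$. Choose
\[
k=\Big\lceil\max\big\{q,\;z/\epsilon,\;(6mTW)^{1/\epsilon}\big\}\Big\rceil .
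\]
For fixed $\epsilon$, the graph can be built in polynomial time. Since $k\le n\le50mTk$,
\[
\frac{9k}{W}\ge\frac{9n}{50mTW}>\frac{n}{6mTW}\ge n^{1-\epsilon}.
\]
If the \textsc{3-Partition} instance has a solution, then the best stable solution has welfare at least $9k$ by Lemma~\ref{lem-yes}, and $\PoS\le1+2z/(9k)\le1+\epsilon$ by Lemma~\ref{lem-opt}. If it has none, then every stable solution has welfare at most $W$ by Lemma~\ref{lem-no}, and $\PoS\ge9k/W>n^{1-\epsilon}$ by Lemma~\ref{lem-opt}. This proves both claims.
\end{proof}

\end{document}
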